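# Conjugate Fillings and Algebraic Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** First, we show that almost every algebraic curve in $(\mathbb C^*)^2$ whose Newton polygon is a given lattice triangle, for instance almost every plane curve of degree $d\ge 3$, is Hamiltonian isotopic to a conjugate Lagrangian filling of the hexagonal dimer model. These conjugate fillings are in general not exact. Conversely, almost every such filling is Hamiltonian isotopic to a smooth algebraic curve, and hence to a special Lagrangian.

Second, we classify these fillings: the tropical edge weights of the dimer model are a complete invariant. The tropical spectral curve of the weights is contained in the amoeba of every Lagrangian in the isotopy class, and it is generically a limit of such amoebas.

## 1. Introduction

This article compares two families of Lagrangian surfaces in $T^*T^2=(\mathbb C^*)^2$. The first consists of the conjugate fillings of a bipartite graph. The second consists of smooth algebraic curves, which are Lagrangian for the imaginary part of $d\log z_1\wedge d\log z_2$. The geometric result is that, for triangular Newton polygons, the two families coincide up to Hamiltonian isotopy and sets of measure zero. The algebraic result is that the Hamiltonian isotopy class is recorded exactly by a tropical point of the dimer cluster variety.

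| Dimer model | Algebraic curves |
|---|---|
| conjugate filling with flux | smooth curve |
| tropical edge weights | periods of the Liouville form |
| Lebesgue measure on weights | period measure on curves |
| tropical spectral curve | limit of amoebas |

### 1.1. Scientific context

A bipartite graph on a surface has a conjugate surface [GK], which can be realized as an exact Lagrangian filling of its alternating strand diagram [STWZ]. For three classes of graphs, Casals and Li [CL] proved that this filling is Hamiltonian isotopic to the projection of a Legendrian weave, which is a smooth model for a spectral curve. They also showed that weaves produce many more exact fillings than graphs do. Two questions remain. Can a conjugate filling be isotoped to an actual holomorphic curve? Is a holomorphic curve, conversely, isotopic to a conjugate filling?

On the torus these questions go back to Feng, He, Kennaway and Vafa [FHKV]. They proposed that a curve in $(\mathbb C^*)^2$ is the conjugate surface of a dimer model, with the graph visible as a spine of the coamoeba. Ueda and Yamazaki [UY] verified this for trinomials. Forsgård [For] showed that the coamoeba does not retract onto the graph in general. Treumann, Williams and Zaslow [TWZ] identified the Kasteleyn operator with the sheaf quantization of the conjugate filling. They noted that the filling and the spectral curve should be related by hyperkähler rotation.

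Hicks [Hi] constructed dimer Lagrangians, including non-exact ones, and modelled their Floer-theoretic support with the Kasteleyn operator. He also compared them with tropical Lagrangians, as studied in [Ma, Mi]. The existence of a holomorphic representative in a Hamiltonian isotopy class is an instance of the problem of Thomas and Yau [TY].

We answer both questions for triangular Newton polygons. The essential point is to allow non-zero flux. A single graph then accounts for almost all curves.

### 1.2. Main results

Let $\Delta$ be a lattice triangle with at least one interior lattice point, and let $\mathbb G\subset T^2$ be its hexagonal dimer model. Each class $a\in H^1(\mathbb G;\mathbb R)$ is a system of real edge weights modulo gauge. It defines an embedded Lagrangian $L(a)\subset T^*T^2$ with flux $a$ (Definition 2.3), and $L(0)$ is the exact conjugate filling. Every $L(a)$ projects injectively to $T^2$, except over one point on each edge, and its image retracts onto $\mathbb G$.

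**Theorem 1.1.** *Almost every curve with Newton polygon $\Delta$ is Hamiltonian isotopic to a conjugate filling $L(a)$. This remains true if the arguments of its points at infinity are fixed arbitrarily.*

Thus the picture of [FHKV] becomes correct after a Hamiltonian isotopy. As in [CL], this isotopy moves the Legendrian boundary.

To obtain a classification we fix the boundary. Let $\mathcal B$ be the space of curves with Newton polygon $\Delta$ and the same Legendrian boundary as the $L(a)$. Write $L\sim L'$ for Hamiltonian isotopy fixing this boundary (Section 2.2).

**Theorem 1.2.**

1. *$L(a)\sim L(a')$ if and only if $a=a'$.*
2. *There is a diffeomorphism $E$, from an open subset of full measure in $H^1(\mathbb G;\mathbb R)$ onto an open subset of full measure in $\mathcal B$, such that the curve $E(a)$ is smooth and $E(a)\sim L(a)$. It takes Lebesgue measure to the period measure of Section 4.1.*

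In particular, no two curves in the image of $E$ are isotopic to each other by an isotopy fixing the boundary. The last result describes the isotopy class in terms of the Lagrangian torus fibration $\operatorname{Log}:(\mathbb C^*)^2\to\mathbb R^2$. A perfect matching $\mu$ of $\mathbb G$ has a weight $a(\mu)$ and a class $m(\mu)\in\Delta\cap\mathbb Z^2$. The *tropical spectral curve* $\Gamma_a$ is the corner locus of $\max_\mu\big(a(\mu)+\langle m(\mu),x\rangle\big)$.

**Theorem 1.3.**

1. *There is a Lagrangian $L'\sim L(a)$ disjoint from the torus $\operatorname{Log}^{-1}(x)$ if and only if exactly one perfect matching maximizes $a(\mu)+\langle m(\mu),x\rangle$. In particular, $\operatorname{Log}(L')\supset\Gamma_a$ for every $L'\sim L(a)$.*
2. *For almost every $a$, the fiberwise rescalings $R^{-1}E(Ra)$ are isotopic to $L(a)$, and their amoebas converge to $\Gamma_a$ on compact sets as $R\to\infty$.*

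Section 3 proves Theorems 1.2(1) and 1.3(1), using the Kasteleyn sheaves of [TWZ] and Tamarkin's method for non-displaceability [Ta, GS]. Section 4 studies the flow on $\mathcal B$ which rescales the periods. Flows with prescribed periods are familiar from Whitham theory [Kr], and the map $E$ that we obtain is analogous to the Hubbard–Masur correspondence [HM]. Section 5 shows that the image of $E$ has full measure by comparing two volumes. The only input there from the theory of integrable systems is that the spectral transform is birational.

We do not treat other Newton polygons, and we make no claim about curves in the exceptional null set. The triangle hypothesis provides the explicit curve of Lemma 2.2.

## 2. Constructions of Lagrangian fillings

Let $X=(\mathbb C^*)^2$, with $z_j=e^{x_j+i\theta_j}$, and let $T=(\mathbb R/2\pi\mathbb Z)^2$. Set
$$\Omega=d\log z_1\wedge d\log z_2,\qquad \lambda=x_1\,d\theta_2-x_2\,d\theta_1,\qquad d\lambda=\operatorname{Im}\Omega .$$
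The map $\operatorname{Arg}:X\to T$ identifies $(X,\lambda)$ with $T^*T$. We identify $x\in\mathbb R^2$ with the constant form $x_1d\theta_2-x_2d\theta_1$, whose graph is $\operatorname{Log}^{-1}(x)$. The *flux* of a Lagrangian $L$ is
$$F(L)=\tfrac1{2\pi}[\lambda|_L]\in H^1(L;\mathbb R).$$
We write $cL$ for the fiberwise dilation of $L$ by $c>0$, and $L+\alpha$ for its translation by a closed 1-form $\alpha$.

### 2.1. Algebraic curves

Let $m_0,m_1,m_2$ be the vertices of $\Delta$, in counterclockwise order. Let $g\ge1$ and $n$ be its numbers of interior and boundary lattice points, and put
$$N=2g+n-1,\qquad D=2\operatorname{area}(\Delta).$$
We consider polynomials $P=\sum_m c_mz^m$ with Newton polygon $\Delta$ and $c_{m_0}=1$, and their zero sets $C_P\subset X$.

On a side with primitive counterclockwise direction $\ell$, the truncation of $P$ is a monomial times $\prod_k(z^\ell-\zeta_k)$. We assume that the roots on each side are distinct. The three sides give $n$ roots $\zeta_k=e^{r_k+i\kappa_k}$, with $\prod_k(-\zeta_k)=1$.

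Let $\mathcal B_\kappa$ be the space of such polynomials with labelled roots and given arguments $\kappa=(\kappa_k)$. The vector $r$, which satisfies $\sum r_k=0$, and the interior coefficients identify it with an open subset of $\mathbb R^{n-1}\times\mathbb C^g$.

Every curve in $\mathcal B_\kappa$ is reduced, because each of its components reaches infinity at a simple root. It is connected, because its closure in the toric surface is ample and is smooth at infinity. The locus $\mathcal B_\kappa^\circ$ of smooth curves has full measure, as one sees by varying one interior coefficient. A smooth curve is Lagrangian, has genus $g$ and $n$ ends, and has first Betti number $N$.

Let $P_0=z^{m_0}+z^{m_1}+z^{m_2}$ and $C_0=C_{P_0}$, and let $\kappa^0$ be the arguments of its roots. These are distinct on each side. We set $\mathcal B=\mathcal B_{\kappa^0}\cong\mathbb R^{n-1}\times\mathbb C^g$.

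### 2.2. Hamiltonian isotopies

For each side, complete $u=z^\ell$ to monomial coordinates $(u,v)$ with $\Omega=d\log u\wedge d\log v$, and write $\log v=t+i\vartheta$. A properly embedded Lagrangian is *admissible* if, outside a compact set, it consists of $n$ ends of the form
$$\log u=U(t,\vartheta),\qquad t\ll0 .$$
Here $U-U_\infty(\vartheta)$ must decay exponentially with all derivatives, for some function $U_\infty$ with constant imaginary part. Such an end is asymptotic to a conormal lift of the geodesic $\arg u=\operatorname{Im}U_\infty$. These lifts form the Legendrian boundary.

Smooth curves in $\mathcal B_\kappa$ are admissible, with $U_\infty=\log\zeta_k$. Their flux around the $k$-th end is $\pm r_k$. Dilations and translations preserve admissibility.

A *Hamiltonian isotopy* is a smooth family of admissible Lagrangians, with uniform decay, along which the flux is constant. We write $L\sim L'$ if the geodesics remain those of $C_0$ throughout.

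**Lemma 2.1.** *If $L\sim L'$, then $L'=\varphi(L)$, where $\varphi$ is generated by a time-dependent Hamiltonian that extends smoothly to the fiberwise radial compactification of $T^*T$.*

*Proof.* Since the flux is constant, the velocity of the family contracts with $d\lambda$ to an exact form $dH$ on the Lagrangian. On an end,
$$dH=\operatorname{Re}\dot U\,d\vartheta+\operatorname{Im}\dot U\,dt .$$
The geodesic is fixed, so $H$ converges exponentially to a function of $\vartheta$. Extend $H$ as a function of $(t,\vartheta)$, and cut it off in $\arg u$, in $t^{-1}\log|u|$ and in $t$. The result is smooth on the compactification. The supports for different ends are disjoint, since the ends have different limit circles. On the compact part, extend $H$ arbitrarily. ∎

### 2.3. Conjugate fillings with flux

The complement of the amoeba of $C_0$ consists of the three convex sets
$$H_j=\Big\{x:\ e^{\langle m_j,x\rangle}>\sum_{i\ne j}e^{\langle m_i,x\rangle}\Big\}.$$
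The description of the coamoeba below is that of [UY, Theorem 7.1].

**Lemma 2.2.** *The closure of $\operatorname{Arg}(C_0)$ is a union of $D$ black and $D$ white triangles, which meet only at corners. Each triangle has one corner of each type $j\in\{0,1,2\}$. Each corner $e$ belongs to one black and one white triangle, which are exchanged by the point reflection in $e$. Moreover:*

1. *Over an open triangle, $C_0$ is the graph of $df$, where $f$ extends continuously by zero to the boundary. The function $f$ is convex on black triangles, and $f(e+y)=-f(e-y)$.*
2. *The rest of $C_0$ consists of the curves $\{e\}\times\partial H_j$, where $j$ is the type of $e$.*
3. *On a black triangle, the subdifferential of $f$ is $\overline H_j$ at the corner of type $j$, and is empty on the open sides.*
4. *On a black triangle, the constant form $x$ has a primitive with value $\pi\langle m_j,x\rangle/D$ at the corner of type $j$. On a white triangle it has a primitive with the opposite values.*

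*Proof.* The covering $(u,v)=(z^{m_1-m_0},z^{m_2-m_0})$ has degree $D$ and multiplies $\lambda$ by $D$. So it suffices to treat the line $1+u+v=0$.

If $\operatorname{Im}u>0$, the vectors $1,u,v$ bound a triangle. Let $\alpha_0,\alpha_1,\alpha_2$ be the opposite angles. Then $\arg u=\pi-\alpha_2$ and $\arg v=\alpha_1-\pi$, so $\lambda=x_1d\alpha_1+x_2d\alpha_2$. The corner of type $j$ is the point $\alpha_j=\pi$. By the law of sines, $\lambda=df$ on the line, where
$$f=\sum_j\int_0^{\alpha_j}\log(2\sin t)\,dt .$$
This is minus the volume of an ideal hyperbolic tetrahedron. It is strictly convex and vanishes on the boundary. Complex conjugation gives the white triangle, and the real points give (2) and lie over the corners. Statement (4) follows from the formula for $\lambda$.

For (3), note that $df$ maps the open triangle onto the interior of the amoeba. If $x\in\overline H_j$, the minimum of $f$ minus a primitive of $x$ is therefore attained on the boundary. By (4), it is attained only at the corner of type $j$. ∎

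Let $\mathbb G$ be the bipartite graph whose vertices are the triangles and whose edges are the corners. It is the hexagonal dimer model of $\Delta$, and its zig-zag paths follow the geodesics of $C_0$. Let $\mathcal U$ be $T$ minus a small open disk in each complementary hexagon. Both $\mathcal U$ and $C_0$ retract onto $\mathbb G$, so we identify their cohomology groups.

We orient edges from white to black. Let $\alpha$ be a closed 1-form on $\mathcal U$, with primitives $\psi_B$ and $\psi_W$ near the black and white triangles. Then the class $a=[\alpha]/2\pi$ is represented by the edge weights
$$a_e=\frac{\psi_W(e)-\psi_B(e)}{2\pi}.\tag{2.1}$$

**Definition 2.3.** The *conjugate filling with flux $a$* is $L(a)=C_0+\alpha$.

Varying $\alpha$ in its class does not change the flux, and neither does dilating the exact Lagrangian $C_0$. Hence $L(a)$ is well defined up to $\sim$, and for $c>0$,
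$$cC_0+\alpha\sim L(a),\qquad cL(a)\sim L(ca).\tag{2.2}$$

For a perfect matching $\mu$, set
$$a(\mu)=\sum_{e\in\mu}a_e,\qquad m(\mu)=\frac1D\sum_{e\in\mu}m_{\operatorname{type}(e)} .$$
We call $a$ *regular* if exactly one matching maximizes $a(\mu)$. By Lemma 2.2(4), subtracting the constant form $x$ from $\alpha$ changes $a(\mu)$ into $a(\mu)+\langle m(\mu),x\rangle$. Let $\mu_0$ be the matching formed by the edges of type $0$, and put
$$\operatorname{Trop}_a(x)=\max_\mu\big(a(\mu)-a(\mu_0)+\langle m(\mu),x\rangle\big).$$
The corner locus of this function is $\Gamma_a$.

## 3. Sheaf quantization and displacement

In this section, $V$ denotes either $T$ or $\mathcal U$. We fix a closed 1-form $\beta$ on $V$ and put $b=[\beta]/2\pi\in H^1(\mathbb G;\mathbb R)$.

**Proposition 3.1.** *The following are equivalent.*

- *(i) The class $a-b$ is regular.*
- *(ii) There is $L'\sim L(a)$ which is disjoint from the graph of $\beta$, and such that the closure of $\operatorname{Arg}(L')$ lies in the interior of $V$.*

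### 3.1. Proof that (i) implies (ii)

By (2.2), it suffices to find a form $\alpha$ representing $a-b$, and a number $c>0$, such that $cC_0+\alpha$ misses the zero section. We then take $L'=cC_0+\alpha+\beta$.

Let $\mu$ be the maximizing matching. Exchanging edges along an alternating cycle strictly lowers its weight. So $a-b$ is represented by weights $w_e$ which vanish on $\mu$ and are negative elsewhere.

Take affine functions $\psi_B,\psi_W$ with corner values $\psi_B(e)=-\pi w_e$ and $\psi_W(e)=\pi w_e$. Set $x_B=-d\psi_B/c$ and $x_W=-d\psi_W/c$. For small $c$, Lemma 2.2(4) shows that each of these points lies in $H_j$, where $j$ is the type of the matched corner of its triangle. Thus $cC_0+d\psi$ misses the zero section over each triangle.

It remains to patch the forms at a corner $e$, of type $i$. If $e\in\mu$, then $x_B$ and $x_W$ both lie in $H_i$. Otherwise both lie outside $\overline H_i$. In either case they are joined by a path which avoids $\partial H_i$. Over a small ball about $e$, the curve $C_0$ avoids a neighborhood of this path.

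In that ball, replace $\psi_W(e+y)$ by
$$\psi_W(e)-c\cdot x(|y|)(y).$$
Here the covector $x(|y|)$ runs along the path, from $x_B$ for small $|y|$ to $x_W$, slowly as a function of $\log|y|$. This creates no intersection with the zero section and does not change (2.1). Now $d\psi_B=d\psi_W$ near $e$. The forms glue to a closed form near the coamoeba, which extends to $\mathcal U$. ∎

### 3.2. Proof that (ii) implies (i)

Write $L'=\varphi(C_0+\alpha)$ as in Lemma 2.1, and suppose that $a-b$ is not regular. The non-regular classes form a finite union of rational cones. The two conditions on $L'$ persist under small changes of $\alpha$ and $\beta$, with $\varphi$ fixed, because $\varphi$ extends to the compactification. So we may assume that all periods of $\alpha$ and $\beta$ lie in $\varepsilon\mathbb Z$ for some $\varepsilon>0$.

Let $S=\mathbb R/\varepsilon\mathbb Z$. We write $(\theta,t;\xi,\tau)$ for points of $T^*(T\times S)$. A complex of sheaves of $\mathbb C$-vector spaces on $T\times S$ is *carried by* a Lagrangian $L$ if its singular support lies in $\{\tau\ge0\}$ and satisfies $(\theta,-\xi/\tau)\in L$ wherever $\tau>0$.

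**Step 1: a sheaf carried by $C_0+\alpha$.** Choose the primitives of $\alpha$ so that the numbers $c_e=(\psi_B(e)-\psi_W(e))/\varepsilon$ are integers. For open triangles $B$ and $W$, set
$$K_B=\{\theta\in\overline B,\ t\ge f+\psi_B\},\qquad K_W=\{\theta\in W,\ t\ge f+\psi_W\}.$$
These are subsets of $T\times\mathbb R$. Let $K^j$ denote the translate of $K$ by $j\varepsilon$. For a corner $e$, let $R_e=\{e\}\times[\psi_B(e),\infty)$. We define a morphism
$$g_e:\ \mathbb C_{K_B}\longrightarrow\mathbb C_{R_e}\longrightarrow\mathbb C_{K_W^{c_e}}[2].$$
The first arrow is restriction. To define the second, shear $t$ so that $\alpha=0$ near $e$ and $R_e$ starts at $(e,0)$. Then $K_B$ is closed and convex. The white set is $(W\times\mathbb R)\setminus O$, where $O$ is the interior of the reflection of $K_B$ in $(e,0)$. The Verdier duals of the restrictions of $\mathbb C_{\overline O}$ and $\mathbb C_{\overline W\times\mathbb R}$ to $\{e\}\times\mathbb R$ are compatible maps
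$$\mathbb C_{\{e\}\times(-\infty,0)}\to\mathbb C_O[2],\qquad \mathbb C_{\{e\}\times\mathbb R}\to\mathbb C_{W\times\mathbb R}[2].$$
They induce the second arrow. We fix signs so that the last map sends $1$ to the orientation class in $H^2_c(W)$.

The singular supports of $\mathbb C_{K_B}$ and $\mathbb C_O$ are the normal cones of these convex sets. By Lemma 2.2, their parts in $\{\tau>0\}$ lie over $C_0$, except for covectors at an apex with $-\xi/\tau\in H_j$. Such a covector is interior to the normal cones of both $K_B$ and $R_e$. There, both $\mathbb C_{K_B}$ and $\mathbb C_{R_e}$ restrict isomorphically, in the microlocal sense, to the skyscraper at the apex. So the first arrow is a microlocal isomorphism at this covector. By duality, so is the second.

Let $p:T\times\mathbb R\to T\times S$ be the projection. The restrictions $\mathbb C_K\to\mathbb C_{K^1}$ define an endomorphism $q$ of $p_!\mathbb C_K$. It extends to an action of $\mathbb C[[q]]$, since $K^j$ is locally empty for large $j$. Given units $w_e\in\mathbb C[[q]]^\times$, let $\mathcal F$ be the fiber of
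$$\sum_e g_e\,w_e:\ \bigoplus_Bp_!\mathbb C_{K_B}\longrightarrow\bigoplus_Wp_!\mathbb C_{K_W}[2].$$
At each exceptional covector, exactly one black and one white translate are microlocally non-zero. The map between them is $w_e(0)g_e$. Hence $\mathcal F$ is carried by $C_0+\alpha$.

**Step 2: transport by the isotopy.** Let $H_s$ be the Hamiltonian generating $\varphi$. The function $\tau H_s(\theta,-\xi/\tau)$ is smooth on $\{\tau\geq 0\}$ away from the zero section. Extend it to a homogeneous Hamiltonian that does not depend on $t$.

By [GKS, Theorem 3.7], there is a sheaf $\mathcal H$ on $T\times S\times\mathbb R_s$ such that $\mathcal H|_{s=0}=\mathcal F$ and $\mathcal H|_{s=1}$ is carried by $L'$. Since $H_s$ is bounded, there is a constant $c$ with
$$SS(\mathcal H)\subset\{|\sigma|\le c\tau\},\tag{3.1}$$
where $\sigma$ is dual to $s$.

We use two standard facts about (3.1); see [KS, Proposition 5.2.3] and [GS].

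- The condition is equivalent to invariance under convolution with a closed cone in the variables $(t,s)$. It is therefore preserved by restriction and proper push-forward in $\theta$, and by shears $t\mapsto t+\psi(\theta)$.
- A sheaf $\mathcal M$ on $\mathbb R_t\times\mathbb R_s$ satisfying it has continuation maps $\mathcal M_{(t,s)}\to\mathcal M_{(t',s')}$ whenever $t-t'\ge c|s-s'|$. These are compatible with composition.

Consider a point $\theta$ outside the closures of $\operatorname{Arg}(C_0)$ and $\operatorname{Arg}(L')$. Over $\theta$, the sheaf $\mathcal H|_{s=1}$ is locally constant in $t$. Its continuation from $t$ to $t-2c$ factors through a stalk of $\mathcal F$, which is zero. So $\mathcal H|_{s=1}$ vanishes over $\theta$, and it is supported over the interior of $V$.

Restrict $\mathcal H$ to $V$, and shear it by the $S$-valued primitive of $-\beta$. Then push forward along $V$ and pull back from $S$ to $\mathbb R$. We obtain a sheaf $\mathcal M$ on $\mathbb R_t\times\mathbb R_s$ satisfying (3.1).

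Since $L'$ misses the graph of $\beta$, the estimate for proper push-forward [KS, Proposition 5.4.4] shows that $\mathcal M|_{s=1}$ is constant. Factoring continuation maps through $s=1$ gives the following property.

> $(*)$ If a class in $H^0(\mathcal M_{(t,0)})$ vanishes under continuation to some $(t',0)$, then it vanishes under continuation to $(t-2c,0)$.

**Step 3: the Kasteleyn matrix.** After the shear, $\mathcal F$ is the sheaf constructed in Step 1 from $\alpha-\beta$. We now use $c_e$, $K_B$, $K_W$ for this form. Consider the matrix over $\mathbb C((q))$
$$\mathsf K_{WB}=\sum_{e=BW}w_e\,q^{c_e}.$$
By (2.1), the terms of lowest order in $\det\mathsf K$ come from the matchings that maximize $a-b$. There are at least two of them. Choose an edge $e$ which lies in one and not in another, and write $\det\mathsf K=w_eA+A'$. If the other weights are generic constants, then $A$ and $A'$ have the same order. Set $w_e=-A'/A$, which is a unit. Then $\mathsf K$ has a non-zero kernel vector $\mathbf v=(\sum_jv_{B,j}q^j)_B$.

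Write $K(t)$ for the slice of a set $K$ at height $t$. There is an exact sequence
$$\bigoplus_{W,j}H^1_c\big(K_W^j(t)\big)\to H^0(\mathcal M_{(t,0)})\to\bigoplus_{B,j}H^0\big(K_B^j(t)\big)\to\bigoplus_{W,j}H^2_c\big(K_W^j(t)\big).$$
The constant functions $v_{B,j}$ give an element of the third group. Its image consists of the coefficients of $\mathsf K\mathbf v$ times the restricted orientation classes, so it is zero. Hence the element lifts to a class $y_t\in H^0(\mathcal M_{(t,0)})$.

Choose $t_0$ such that $K_B^j(t_0)\ne\emptyset$ for some pair $(B,j)$ with $v_{B,j}\ne0$. For every $t>t_0$, the continuation of $y_t$ to $t_0$ is non-zero.

On the other hand, the black part of $y_t$ vanishes under continuation to $t'\ll0$, because the relevant slices become empty. What remains comes from the first group of the sequence. That group is killed by a further continuation: outside a bounded range of heights, a white slice is empty or all of $W$, and in both cases $H^1_c=0$.

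For $t>t_0+2c$, this contradicts $(*)$. ∎

### 3.3. Proofs of Theorems 1.2(1) and 1.3(1)

Theorem 1.3(1) is Proposition 3.1 with $V=T$ and $\beta=x$.

Suppose that $L(a)\sim L(a')$. Apply Proposition 3.1 with $V=\mathcal U$. For every class $b$, it shows that $a-b$ is regular if and only if $a'-b$ is. So the set of non-regular classes is invariant under translation by $a-a'$. This set is a cone, so it is invariant under the whole line $\mathbb R(a-a')$.

The non-regular set is the union of the walls of the normal fan of the perfect matching polytope. This polytope contains the fractional matching with all entries $1/3$, so its edges span $H_1(\mathbb G;\mathbb R)$. Thus the cones of the fan contain no lines, and $a=a'$. ∎

## 4. The flux flow on algebraic curves

### 4.1. Period coordinates

**Lemma 4.1.** *The flux $F(C_P)$ gives local coordinates on $\mathcal B_\kappa^\circ$.*

*Proof.* The map $\delta P\mapsto\eta=\operatorname{Res}(\delta P\,\Omega/P)$ identifies variations of $P$ with the meromorphic 1-forms having at most simple poles at the $n$ points at infinity [Kh]. The variation of $2\pi F$ is $\pm[\operatorname{Im}\eta]$. The residues of $\eta$ are $\pm\delta\log\zeta_k$, and these are real when $\kappa$ is fixed.

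If $[\operatorname{Im}\eta]=0$, the residues therefore vanish. Then $\eta$ is holomorphic with real periods, so $\eta=0$. Both spaces have dimension $N$. ∎

The *period measure* $\nu$ is Lebesgue measure in these coordinates, normalized by the lattice $H^1(C_P;\mathbb Z)$.

Given $r$ and generic points $p_1,\dots,p_g\in X$, a unique polynomial in $\mathcal B$ has these roots and vanishes at these points. Call it $\Pi(r,p)$. Give $X$ the measure $dx_1dx_2\,d\theta_1d\theta_2/(2\pi)^2$. Give $\{\sum r_k=0\}$ the Lebesgue measure normalized by its integer points.

**Lemma 4.2.** *On $\mathcal B$, we have $\nu=\frac1{g!}\,\Pi_*(dr\,dp_1\cdots dp_g)$.*

*Proof.* Let $\eta_1,\dots,\eta_g$ be the holomorphic forms given by the interior monomials. Let $\mathsf H_{jk}=\frac i2\int_{C_P}\eta_j\wedge\bar\eta_k$.

For fixed $r$, the map $\delta c\mapsto[\operatorname{Im}\eta]$ has Jacobian $\det\mathsf H$, because the intersection form of the compactified curve is unimodular. The periods around the ends are the $\pm r_k$. Hence
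$$\nu=(2\pi)^{-2g}\det\mathsf H\;dr\,d^{2g}c .$$
On the variety $\{P(p_1)=\dots=P(p_g)=0\}$, we have
$$\Omega(p_1)\wedge\dots\wedge\Omega(p_g)=\pm\det\big(\eta_j(p_k)\big)\,dc_1\cdots dc_g .$$
The integral of $|\det(\eta_j(p_k))|^2$ over $C_P^g$ is $g!\det\mathsf H$. ∎

Lemma 4.1 defines two local flows $P\mapsto P_s$. In both, cohomology classes are compared by parallel transport.

- *Expansion.* This is the flow on $\mathcal B^\circ$ given by $F(C_{P_s})=e^sF(C_P)$. It multiplies $\nu$ by $e^{Ns}$.
- *Rotation.* Fix a linear path $\kappa(s)$ with $\sum_k\kappa_k(s)$ constant. This flow maps $\mathcal B^\circ_{\kappa(0)}$ to $\mathcal B^\circ_{\kappa(s)}$ and keeps $F$ constant. It fixes $r$. We only use it when the $r_k$ are distinct, so that the roots never collide.

We treat them together, writing $F(C_{P_s})=e^{\epsilon s}F(C_P)$ with $\epsilon\in\{0,1\}$.

### 4.2. Trajectories do not escape

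We measure the size of a polynomial by
$$\rho(P)=\max\Big(\max_m\log|c_m|,\ -\log|c_{m_1}|,\ -\log|c_{m_2}|\Big)\ge0 .$$
Then $|r|\le C(1+\rho)$. Here and below, $C$ denotes a constant depending only on $\Delta$.

**Lemma 4.3.** *For both flows and all $s\ge0$ for which $P_s$ is defined,*
$$\rho(P_s)\le Ce^{s}\big(1+\rho(P)\big).$$

*Proof.* Call $m$ *dominant* if, for some $x$,
$$|c_m|e^{\langle m,x\rangle}>2\sum_{m'\ne m}|c_{m'}|e^{\langle m',x\rangle}.$$
Let $\mathcal N(x)$ be the Ronkin function, that is, the average of $\log|P|$ over $\operatorname{Log}^{-1}(x)$. Near a point $x$ as above, $\mathcal N=\langle m,x\rangle+\iota_m$, where $\big|\iota_m-\log|c_m|\big|\le\log2$. The vertices of $\Delta$ are always dominant, and for them $\iota_m=\log|c_m|$.

The number $\iota_m$ is a period; compare [De, PR]. Indeed, by the Poincaré–Lelong formula, the average of the current $[C_P]$ over the compact torus is
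$$\frac1{2\pi}\sum_{j,k}\partial_j\partial_k\mathcal N\,dx_j\wedge d\theta_k .$$
Take a generic path from the region where $m_0$ dominates to the region where $m$ dominates. Let $\gamma$ be the closed cycle in $C_P$ lying over it. As $\lambda$ is invariant under the torus,
$$\frac1{2\pi}\int_\gamma\lambda=\pm\int\sum_kx_k\,d(\partial_k\mathcal N)=\pm\big[\langle x,\nabla\mathcal N\rangle-\mathcal N\big]=\mp\iota_m .$$
So $\dot\iota_m=\epsilon\iota_m$ as long as $m$ is dominant. This controls the vertex coefficients.

For the other coefficients, fix a function $\chi(m)=C-|m|^2$ that is positive on $\Delta$. Put $\varrho=\max_m\log|c_m|/\chi(m)$. Suppose that $\log|c_m|\ge\varrho\chi(m)-O(1)$. At the point $x=-\varrho\nabla\chi(m)$, the logarithm of the $m$-th term then exceeds that of every other term by at least $\varrho-O(1)$. So $m$ is dominant if $\varrho$ is large.

For large $\varrho$, the maximum of $\iota_m/\chi(m)$ over dominant $m$ therefore equals $\varrho+O(1)$. It is locally a maximum of finitely many solutions of $\dot y=\epsilon y$. The estimate follows. ∎

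### 4.3. Almost every trajectory avoids singular curves

**Lemma 4.4.** *For both flows, almost every trajectory is defined for all $s\ge0$.*

*Proof.* Fix a time $s_1$ and a compact set of initial conditions. By Lemma 4.3, the pairs $(s,P_s)$ with $s\le s_1$ stay in a compact subanalytic set $\mathcal K$ of parameters. This set has dimension $N+1$.

Let $\Sigma_\delta\subset\mathcal K$ be the set of points at distance $\delta$ from the locus of singular curves. It has dimension at most $N$. A trajectory that ceases to exist before time $s_1$ meets $\Sigma_\delta$ for all small $\delta$. We show that the set of initial conditions whose trajectories meet $\Sigma_\delta$ has measure tending to zero.

By Hardt triviality [vdD], the smooth part of $\mathcal K$ splits into finitely many subanalytic cells with the following property. Over each cell there are subanalytic families of loops $\gamma_1,\dots,\gamma_N$ forming a basis of $H_1(C_P;\mathbb Z)$. We may take these loops in a fixed compact subset of $X$. Their lengths are then uniformly bounded, by the Crofton formula. On each cell, set
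$$\Phi(s,P)=\frac{e^{-\epsilon s}}{2\pi}\Big(\int_{\gamma_1}\lambda,\dots,\int_{\gamma_N}\lambda\Big).$$
This map is bounded. Integrals of subanalytic functions are definable in the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$ [CM]. So the number of isolated points in a fiber of $\Phi|_{\Sigma_\delta}$ is bounded by a constant $M$, independent of $\delta$.

The map sending $(s,P_s)$ to its initial condition $P$ pulls $\nu$ back to $\Phi^*\mathrm{Leb}$. By the area formula, the measure we want is at most
$$M\sum_{\text{cells}}\operatorname{Leb}\big(\Phi(\Sigma_\delta\cap\text{cell})\big).\tag{4.1}$$

Let $Y_0\subset\mathbb R^N$ be the compact set of limits of $\Phi$ along sequences in a cell that approach a singular curve $C_*$. Along a subsequence, the loops $\gamma_i$ converge to Lipschitz loops in $C_*$, and the periods converge. The form $\lambda$ has continuous local primitives on $C_*$, so the limit periods depend only on classes in $H_1(C_*;\mathbb Z)$.

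The curve $C_*$ is connected and reduced. Its first Betti number is therefore $N$ minus the sum of its Milnor numbers, which is less than $N$. Thus the $N$ limit periods satisfy a non-trivial integer relation.

So $Y_0$ lies in a countable union of hyperplanes and has measure zero. For small $\delta$, the sets in (4.1) lie in any given neighborhood of $Y_0$. Hence (4.1) tends to zero. ∎

### 4.4. From conjugate fillings to curves

The curve $C_0$ has zero flux. So $F$ identifies a neighborhood of $P_0$ in $\mathcal B$ with a ball about the origin in $H^1(\mathbb G;\mathbb R)$. Given $a$, take $s$ large and start at the polynomial in this neighborhood with flux $e^{-s}a$. Apply the expansion flow for time $s$. When the result is defined, we call it $E(a)$, and we use the same name for its curve.

The domain $\mathcal D$ of $E$ is open and star-shaped. It has full measure by Lemma 4.4. The map $E$ is an injective local diffeomorphism, and it takes Lebesgue measure to $\nu$. Its image $\mathcal B^+$ is open. A trajectory of the expansion flow which meets $\mathcal B^+$ is contained in $\mathcal B^+$.

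**Proposition 4.5.** *For every $a\in\mathcal D$, we have $E(a)\sim L(a)$.*

*Proof.* The curves $E(ca)$, for $c\in[0,1]$, form an admissible family with flux $ca$ and fixed geodesics. Choose $c_0>0$ so small that $E(ca)$ projects into the interior of $\mathcal U$ for all $c\le c_0$. Let $\alpha$ represent $a$.

The family $E(ca)+(c_0-c)\alpha$, for $c\in[0,c_0]$, has constant flux. Hence $E(c_0a)\sim L(c_0a)$. The family $c^{-1}E(ca)$, for $c\in[c_0,1]$, also has constant flux. By (2.2),
$$E(a)\sim c_0^{-1}E(c_0a)\sim c_0^{-1}L(c_0a)\sim L(a).\qquad∎$$

## 5. Comparison of volumes and proofs of the main results

It remains to show that $\mathcal B^+$ has full measure. If its complement had positive measure, the expansion flow would make that complement a positive proportion of the curves of large size. We show that the conjugate fillings already use up all of the volume, to leading order.

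Consider the variety
$$Z=\Big\{\zeta\in(\mathbb C^*)^n:\ \prod_k(-\zeta_k)=1\Big\}\times X^g,$$
which is isomorphic to a torus of dimension $N$. By interpolation, the coefficients $c_m$ are non-zero rational functions on $Z$. They are invariant under the group $S_g$ permuting the points.

Call $w=(r,x^1,\dots,x^g)\in\mathbb R^N$ *generic* if its coordinates are linearly independent over $\mathbb Q$. A generic $w$ defines a monomial valuation on $\mathbb C(Z)$. We write $\phi(w)$ for the $w$-weight of the leading monomial of a rational function $\phi$. At points of $Z$ with logarithmic moduli $Rw$, the quantity $R^{-1}\log|\phi|$ tends to $\phi(w)$ as $R\to\infty$, uniformly in the arguments. In particular, $\rho/R$ tends to
$$\rho(w)=\max\big(\max_m c_m(w),\,-c_{m_1}(w),\,-c_{m_2}(w)\big).$$

### 5.1. The volume of the space of curves

**Lemma 5.1.** *There is a bounded set $\mathcal W\subset\mathbb R^N$ such that*
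$$\limsup_{R\to\infty}R^{-N}\nu\{\rho\le R\}\le A,\qquad\text{where}\quad A=\frac1{g!}\operatorname{Leb}\{w\in\mathcal W:\rho(w)\le1\}.$$

*Proof.* Use Lemma 4.2. Suppose that $\rho(P)\le R$, with $R\ge 1$. Then $|r|\le CR$.

Let $z\in C_P$, and suppose that $x=\operatorname{Log}z$ satisfies $|x|\ge C_1R$, where $C_1$ is a large constant. No vertex monomial dominates at $x$. So $x$ lies within distance $CR$ of the outer normal ray of some side, with direction $\ell$. The equation $P(z)=0$ then gives
$$\prod_k\big|z^\ell/\zeta_k-1\big|\le e^{CR-|x|/C},$$
where the product runs over the roots of that side. Hence $|\langle\ell,x\rangle-r_k|\le e^{-|x|/C'}$ for some $k$ and some constant $C'$.

For fixed $r$, the points $x$ satisfying this inequality form a set of bounded area. Therefore the tuples $(r,p)$ in which some $|\operatorname{Log}p_j|\ge C_1R$ contribute $O(R^{N-2})$.

The remaining tuples have logarithmic moduli in $R\mathcal W$, for a fixed bounded set $\mathcal W$. Rescale by $R$ and apply the reverse Fatou lemma. ∎

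### 5.2. The spectral transform

Let $Y=H^1(\mathbb G;\mathbb C^*)$. A point $y\in Y$ has the characteristic polynomial
$$P_y=\sum_\mu\pm\,y^{\mu-\mu_0}z^{m(\mu)} .$$
Its vertex coefficients are signed monomials in $y$. So are its roots $\zeta_k$, which are labelled by the zig-zag paths. Kenyon and Okounkov [KO] associate to a generic $y$ a divisor $p_1+\dots+p_g$ on $\{P_y=0\}$. The graph $\mathbb G$ is minimal, since its zig-zag paths are geodesics. So the following theorem applies.

**Theorem 5.2** (Fock [Fo]; George–Goncharov–Kenyon [GGK]). *The spectral transform $y\mapsto(\zeta,\,p_1+\dots+p_g)$ is a birational map from $Y$ to $Z/S_g$.*

Thus $\mathbb C(Z)$ is a Galois extension of $\mathbb C(Y)$ with group $S_g$. For generic $w$, define $\mathbf a(w)\in H^1(\mathbb G;\mathbb R)$ by $\mathbf a(w)(\gamma)=y^\gamma(w)$. Tropical versions of the inverse spectral transform are studied in [Ge]. We only need the following properties, which we prove directly.

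**Lemma 5.3.**

1. *On generic points, $\mathbf a$ is piecewise linear, with non-singular integer matrices, and is at most $g!$-to-one.*
2. *We have $\operatorname{Trop}_{\mathbf a(w)}(x)=\max_m\big(c_m(w)+\langle m,x\rangle\big)$. Every lattice point of $\Delta$ is the slope of this function on some open set.*

*Proof.* Let $\Omega_Z$ and $\Omega_Y$ be the standard logarithmic volume forms. The form $\Omega_Z$ is $S_g$-invariant, so it descends to a rational form $\Omega'$ on $Y$. We first show that $\Omega'$ is a constant multiple of $\Omega_Y$.

Let $\mathsf d$ be a prime divisor on a smooth model of $Y$. Let $\mathsf d'$ be a divisor over $Z$ lying above it, with ramification index $k$. Then
$$\operatorname{ord}_{\mathsf d'}\Omega_Z+1=k\,(\operatorname{ord}_{\mathsf d}\Omega'+1).$$
The left side is non-negative, and it vanishes only when $\mathsf d'$ is toric. So $\Omega'$ has at most simple poles.

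Suppose that $\Omega'$ has a pole along a divisor inside $Y$. Then $\mathsf d'$ gives a monomial valuation with some weight $(r,x^1,\dots,x^g)\ne0$. The $\zeta_k$ are units on $Y$, so $r=0$, and some $x^j\neq0$.

The coefficients of $P_y$ are regular on $Y$, and its vertex coefficients are units. So the equation $P_y(p_j)=0$ forces $x^j$ to be an outer normal to a side. It also forces the product $\prod_k(z^\ell(p_j)-\zeta_k)$, over the roots of that side, to vanish along $\mathsf d'$. But each factor is a difference of two distinct monomials of weight zero, so it has valuation zero. This is a contradiction.

Thus $\Omega'/\Omega_Y$ is regular on a toric compactification of $Y$, and it is a non-zero constant.

(1) Let $\mathsf A$ be the matrix of leading exponents of the coordinates of $Y$ at a generic $w$. Then $\mathbf a(w)=\mathsf Aw$, and $\Omega_Y/\Omega_Z$ equals $\det\mathsf A$ plus terms of negative weight. This ratio is a non-zero constant, so $\det\mathsf A\ne0$.

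It follows that $\mathbf a(w)$ has $\mathbb Q$-independent coordinates. So the valuation given by $w$ restricts to the monomial valuation on $\mathbb C(Y)$ with weight $\mathbf a(w)$. A valuation has at most $g!$ extensions to $\mathbb C(Z)$, which proves (1).

(2) Distinct monomials in $y$ have distinct weights, so no cancellation occurs in the coefficients of $P_y$. This gives the formula for $\operatorname{Trop}_{\mathbf a(w)}$.

Call $m$ *active* if it is the slope on an open set. All boundary lattice points are active, because the $r_k$ are distinct. Their values $c_m(w)$ lie in the $\mathbb Q$-span of the $r_k$.

Since $P_y(p_j)=0$, each $x^j$ lies on the corner locus. So for each $j$ there are distinct active points $m,m'$ with
$$c_m(w)-c_{m'}(w)=\langle m'-m,x^j\rangle .$$
These $g$ numbers are $\mathbb Q$-independent modulo the span of the $r_k$. Hence all $g$ interior points are active. ∎

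Let $\mathcal D_\infty=\{a: Ra\in\mathcal D\text{ for all }R>0\}$. It is a cone of full measure.

**Lemma 5.4.** *Let $w$ be generic, and suppose that $a=\mathbf a(w)\in\mathcal D_\infty$. Then, for every $m$,*
$$\lim_{R\to\infty}R^{-1}\log\big|c_m(E(Ra))\big|=c_m(w).$$

*Proof.* By Lemma 4.3, $\rho(E(Ra))=O(R)$. Pass to a subsequence along which the limits $h_m\in[-\infty,\infty)$ exist. They are finite at the vertices of $\Delta$. Put $h(x)=\max_m(h_m+\langle m,x\rangle)$.

The amoebas of $R^{-1}E(Ra)$ accumulate only on the corner locus of $h$. By Proposition 4.5 and (2.2), we have $R^{-1}E(Ra)\sim L(a)$. So Theorem 1.3(1) shows that these amoebas contain $\Gamma_a$. Hence the corner locus of $h$ contains $\Gamma_a$.

By Lemma 5.3(2), the gradient of $\operatorname{Trop}_a$ jumps by a primitive vector across each edge of $\Gamma_a$. The gradient of $h$ jumps there by a positive integer multiple of the same vector. So $h-\operatorname{Trop}_a$ is convex. It is bounded, because both functions have Newton polygon $\Delta$. Therefore it is constant.

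The constant is zero, since both functions equal $\langle m_0,x\rangle$ on an open set. Every $m$ is active, so $h_m=c_m(w)$. ∎

### 5.3. Proof of Theorem 1.2(2)

By Section 4.4, we only have to show that $\mathcal B^+$ has full measure. Let
$$\mathcal Z=\mathcal D_\infty\cap\{\mathbf a(w):\ w\in\mathcal W\text{ generic},\ \rho(w)<1\}.$$
The set $\{\rho(w)=1\}$ is null, by homogeneity. So Lemma 5.3(1) gives $\operatorname{Leb}(\mathcal Z)\ge A$.

If $a\in\mathcal Z$, then $\rho(E(Ra))\le R$ for all large $R$, by Lemma 5.4. The map $E$ is injective and preserves measure. By Fatou's lemma,
$$\liminf_{R\to\infty}R^{-N}\nu\big(E(R\mathcal Z)\cap\{\rho\le R\}\big)\ge A .$$
Combining this with Lemma 5.1, we get
$$\nu\big(\{\rho\le R\}\setminus E(R\mathcal Z)\big)=o(R^N).\tag{5.1}$$

Suppose that $\mathcal B^\circ\setminus\mathcal B^+$ contains a bounded set of measure $v_0>0$. By Lemma 4.4, we can apply the expansion flow to almost all of this set, for any time $s$. The image is disjoint from $\mathcal B^+$ and has measure $e^{Ns}v_0$. By Lemma 4.3, it lies in $\{\rho\le C'e^s\}$, with $C'$ independent of $s$. This contradicts (5.1). ∎

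### 5.4. Proof of Theorem 1.1

Fix arguments $\kappa$. We have $\sum_k(\kappa_k-\kappa^0_k)\in2\pi\mathbb Z$. After changing one lift $\kappa_k$, we may assume that this sum is zero. Consider the rotation flow along the segment from $\kappa$ to $\kappa^0$.

By Lemma 4.4, its time-one map is defined on an open subset of full measure in $\mathcal B_\kappa$. It is a local diffeomorphism to $\mathcal B$. By Theorem 1.2(2), almost every trajectory therefore ends at a curve $E(a)$.

Each trajectory is an admissible family with constant flux, so it is a Hamiltonian isotopy. Since $E(a)\sim L(a)$, this proves the theorem for fixed $\kappa$. Fubini's theorem gives the statement for all curves. ∎

### 5.5. Proof of Theorem 1.3(2)

We first show that almost every $a$ has the form $\mathbf a(w)$ with $w$ generic. The remaining classes form a cone. If this cone had positive measure, it would contain a bounded set $\mathcal Z'\subset\mathcal D_\infty$ of positive measure. By Lemma 4.3, there would be $c>0$ with $E(cR\mathcal Z')\subset\{\rho\le R\}$ for all large $R$. This set is disjoint from $E(R\mathcal Z)$ and has measure $(cR)^N\operatorname{Leb}(\mathcal Z')$, which contradicts (5.1).

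So Lemma 5.4 applies to almost every $a$. Its proof shows that $R^{-1}E(Ra)\sim L(a)$, that the amoebas of these Lagrangians contain $\Gamma_a$, and that they accumulate only on $\Gamma_a$. ∎
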